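# A short proof of the fibration theorem for orbits of real forms in complex flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altomani, Medori and Nacinovich proved that every orbit of a real form in a complex flag manifold fibres over a real flag manifold, with complex fibres whose components are simply connected. They used this to compute the fundamental group of the orbit. Their proof builds a tower of CR reductions and changes of CR structure. We give a direct proof without induction: the base is defined by one vector, and the fibre is homotopy equivalent to one adjoint orbit of a compact group. The proof covers every equivariant fibration with complex fibres over a real flag manifold, including theirs.

## 1. Results

Let $G$ be a connected, simply connected complex semisimple group, and let $g\mapsto\bar g$ be the conjugation defined by a real form. Call an algebraic subgroup $S$ *real* if $\bar S=S$, and write $S_{\mathbb R}$ for its group of fixed points. The group $G_{\mathbb R}$ is connected [BT2, 4.7]. Gothic letters denote Lie algebras.

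Fix a parabolic subgroup $Q$, and put
$$o=eQ\in G/Q,\qquad I=Q\cap\bar Q,\qquad M=G_{\mathbb R}\,o=G_{\mathbb R}/I_{\mathbb R}.$$
Every orbit of a connected real form in a complex flag manifold is of this kind. Call a parabolic subgroup $P$ *admissible* if
$$\mathfrak q\cap\bar{\mathfrak q}\ \subset\ \mathfrak p\ \subset\ \mathfrak q+\bar{\mathfrak q}.$$
Put $J=P\cap\bar P$ and $M'=G_{\mathbb R}/J_{\mathbb R}$. If $P$ is real, then $J=P$ and $M'$ is a real flag manifold.

**Theorem 1.** *There is a canonical real admissible parabolic subgroup. For every admissible $P$ we have $I_{\mathbb R}\subset J_{\mathbb R}$, and the equivariant fibration $f:M\to M'$, with fibre $F=J_{\mathbb R}/I_{\mathbb R}$, has the following properties.*

*(a) $F$ is a complex submanifold of $G/Q$ with finitely many components. Each component is homotopy equivalent to a complex flag manifold, possibly a point, and so is simply connected.*

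*(b) There are exact sequences of groups*
$$1\to\pi_0(I_{\mathbb R})\to\pi_0(J_{\mathbb R})\to\pi_0(F)\to1,$$
$$1\to\pi_1(M)\xrightarrow{f_*}\pi_1(M')\to\pi_0(F)\to1,$$
*and $\pi_0(F)$ is a finite elementary abelian $2$-group. In particular, $f_*\pi_1(M)$ is normal and of finite index.*

Suppose now that $P$ is real. Let $\alpha_1,\dots,\alpha_\mu$ be the real simple roots in the Satake diagram that are *crossed* for $P$, that is, are not roots of its Levi factor. As recalled in §4, each $\alpha_i$ gives a loop $t_i\in\pi_1(M')$, and these loops generate $\pi_1(M')$. Each $\alpha_i$ also gives a fundamental character $\omega_i$ of $P$, which is real on $P_{\mathbb R}$. Define
$$\varphi=(\operatorname{sgn}\omega_1,\dots,\operatorname{sgn}\omega_\mu):P_{\mathbb R}\to\{\pm1\}^\mu\cong(\mathbb Z/2)^\mu .$$

**Theorem 2.** *Let $P$ be real and admissible. Let $T\subset I$ be a real maximal torus whose split part has maximal dimension among those in $I$. There is a homomorphism $\delta:\pi_1(M')\to(\mathbb Z/2)^\mu$ sending $t_i$ to the $i$-th basis vector, and*
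$$f_*\pi_1(M)=\delta^{-1}\big(\varphi(T_{\mathbb R})\big).$$
*Explicitly, $\varphi(T_{\mathbb R})$ consists of the vectors $(\langle\omega_i,\xi\rangle \bmod 2)_{i\le\mu}$, where $\xi$ runs over the elements of the coroot lattice of $T$ with $\bar\xi=\xi$.*

### Previous work

Wolf [Wo] initiated the study of these orbits and proved that the open ones are simply connected. Wiggerman [Wi] presented the fundamental groups of real flag manifolds, using the cell decomposition of [DKV].

The general case is due to Altomani, Medori and Nacinovich. Theorems 1 and 2 contain their main result, [AMN1, Theorems 8.1 and 8.3], which they prove for a particular base, later called the *real core*. The only proofs I know are the original one and its revision in [AMN2]. Both alternate weakly nondegenerate reduction with weakening of the CR structure. In [AMN1] this requires:

- an analysis of the fibres of each reduction, together with Wolf's theorem;
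- a proof that weakening does not change the manifold;
- special Weyl chambers, to show that the process ends at a real parabolic;
- a study of component groups through weight lattices and analytic Weyl groups.

Wolf's fibration by algebraic arc components is defined in one step, but its fibres need not be simply connected [AMN2].

### What is new

Our proofs, in §§3–4, need none of the four items above. If $Q$ is defined by a vector $A$, then $A+\bar A$ defines a real admissible parabolic. For *every* admissible $P$, the fibre is homotopy equivalent to a compact adjoint orbit of $i(A-\bar A)$. This one observation gives both the simple connectivity and the injectivity on $\pi_0$. Wolf's theorem becomes the special case $P=G$.

The ingredients have precedents. The vectors $A\pm\bar A$ and the subalgebra (1) below occur in the Hodge-theoretic work of Kerr and Pearlstein [KP, §3.1]. Retraction onto an orbit of a maximal compact subgroup goes back to Mostow [Mo], and Wolf used it for open orbits. In [AMN2] the compact orbit is described as a tower of flag manifold bundles, as a consequence of the structure theorem.

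Section 5 is not needed for Theorems 1 and 2. It checks that the real core is admissible, so that both theorems apply to the original fibration. It also gives short proofs of the two CR criteria of [AMN1], and corrects an auxiliary assertion about the fibres.

## 2. Standard facts

The intersection of a parabolic subgroup with its conjugate is connected and contains a real maximal torus of $G$ [Bo, 14.22, 18.2]. Fix such a torus $T\subset I$. Let $V\subset\mathfrak t$ be the real subspace on which all roots are real. Conjugation preserves $V$ and acts on roots by $\bar\alpha(B)=\alpha(\bar B)$ for $B\in V$.

For $B\in V$, let $P_B\supset T$ be the parabolic subgroup with roots $\{\alpha:\alpha(B)\ge0\}$. Every parabolic subgroup containing $T$ has this form, and $\overline{P_B}=P_{\bar B}$. Write $Q=P_A$.

**(F1) Levi decomposition** [Bo, §§11–14]. We have $P_B\cap P_{\bar B}=U\rtimes L$. Here $U$ is the unipotent radical and $L=Z_G(B,\bar B)$ is connected reductive, with roots those vanishing on both $B$ and $\bar B$. Both factors are real. The centralizer in $L$ of an element of $V$ is the centralizer of a torus, and so is connected.

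**(F2) Polar decomposition** [Kn, Chs. VI–VII]. Choose a Cartan involution $\theta$ of $G_{\mathbb R}$ preserving $T_{\mathbb R}$. Its complex linear extension satisfies $\theta B=-\bar B$ on $V$, so it preserves each group $L$ in (F1). The group $K=(L_{\mathbb R})^\theta$ is compact, and $(u,Z,k)\mapsto u\exp(Z)k$ is a diffeomorphism
$$U_{\mathbb R}\times\mathfrak l_{\mathbb R}^{-\theta}\times K\longrightarrow (P_B\cap P_{\bar B})_{\mathbb R}.$$
The first two factors are Euclidean spaces.

**(F3) Adjoint orbits** [Be, Ch. 8]. In a compact connected Lie group, the centralizer of an element of the Lie algebra is connected. The adjoint orbit of that element is a complex flag manifold and is simply connected.

**(F4) Matsumoto's theorem** [BT1, 14.4]. Let $S$ be a connected linear algebraic group defined over $\mathbb R$, and let $D$ be a maximal split torus of $S$. Then $D_{\mathbb R}\cong(\mathbb R^*)^r$ meets every component of $S_{\mathbb R}$. In particular, $\pi_0(S_{\mathbb R})$ is a finite elementary abelian $2$-group.

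## 3. Proof of Theorem 1

**Step 1: the base.** The parabolic subgroup $P_{A+\bar A}$ is real. It is admissible because, for each root $\alpha$,
$$\alpha(A)\ge0\text{ and }\alpha(\bar A)\ge0
\ \Longrightarrow\ \alpha(A+\bar A)\ge0
\ \Longrightarrow\ \alpha(A)\ge0\text{ or }\alpha(\bar A)\ge0 .$$

To make it canonical, take for $A$ the grading element of $Q$, on which the crossed simple roots equal $1$ and the others vanish. Let $\mathfrak q^j$ be the sum of the eigenspaces of $\operatorname{ad}A$ with eigenvalues at least $j$. All grading elements of $Q$ are $Q$-conjugate, and $Q$ preserves $\mathfrak q^j$. Hence $\mathfrak q^j$ depends only on $Q$, and so does
$$\mathfrak p_{A+\bar A}=\sum_{j\in\mathbb Z}\mathfrak q^j\cap\overline{\mathfrak q^{-j}}.\tag{1}$$

From now on $P$ is any admissible parabolic. Since $I$ is connected and $\mathfrak i\subset\mathfrak j$, we have $T\subset I\subset J$. Admissibility also gives
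$$\alpha(A)\ge0\quad\text{or}\quad\alpha(\bar A)\ge0\qquad\text{for every root $\alpha$ of $J$.}\tag{2}$$

**Step 2: the fibre is complex.** By (2), $\mathfrak j=(\mathfrak j\cap\mathfrak q)+\overline{(\mathfrak j\cap\mathfrak q)}$. Writing $\bar W=(W+\bar W)-W$, we obtain
$$\mathfrak j=\mathfrak j_{\mathbb R}+(\mathfrak j\cap\mathfrak q).$$
Thus $F=J_{\mathbb R}\,o$ is open in the complex submanifold $J\,o$ of $G/Q$.

**Step 3: the fibre is an adjoint orbit up to homotopy.** Let $L,K$ be the groups given by (F1) and (F2) for $J$, and let $L',K'$ be those for $I$. Put
$$Y=i(A-\bar A).$$
Then $\bar Y=Y=\theta Y$ and $Y\in\mathfrak t$, so $Y$ lies in the Lie algebra of $K$. We claim that
$$L'=Z_L(Y).\tag{3}$$

Both sides are connected and contain $T$, so it suffices to compare roots. If $\alpha$ is a root of $L'$, then $\alpha(Y)=0$. Also $\pm\alpha$ are roots of $I\subset J$, so $\alpha$ is a root of $L$. Conversely, let $\alpha$ be a root of $L$ with $\alpha(A)=\alpha(\bar A)=c$. Applying (2) to $\alpha$ gives $c\ge0$, and applying it to $-\alpha$ gives $c\le0$. So $\alpha$ is a root of $L'$. This proves (3).

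It follows that $K'=Z_K(Y)$. Consider the maps
$$\operatorname{Ad}(K)Y=K/K'\ \hookrightarrow\ J_{\mathbb R}/K'\ \longrightarrow\ J_{\mathbb R}/I_{\mathbb R}=F .$$
By (F2), the first is the inclusion of $\{0\}\times K/K'$ in a product $\mathbb R^m\times K/K'$. The second is a fibre bundle whose fibre $I_{\mathbb R}/K'$ is Euclidean. Both are therefore homotopy equivalences. The components of $\operatorname{Ad}(K)Y$ are finitely many adjoint orbits of the identity component $K^0$. Now (F3) proves (a).

**Step 4: the exact sequences.** By (F2), the map $\pi_0(I_{\mathbb R})\to\pi_0(J_{\mathbb R})$ is the map $\pi_0(K')\to\pi_0(K)$. It is injective because $K'\cap K^0=Z_{K^0}(Y)$ is connected, by (F3). By (F4), $\pi_0(J_{\mathbb R})$ is a finite elementary abelian $2$-group. Hence so is its coset space
$$\pi_0(F)=\pi_0(J_{\mathbb R})/\pi_0(I_{\mathbb R}).$$
This gives the first sequence.

The second is the homotopy sequence of $f$, since $\pi_1(F,o)=1$ and $M$ is connected. It remains to see that its last map is a homomorphism. Let
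$$\partial:\pi_1(M')\to\pi_0(J_{\mathbb R})$$
be the boundary homomorphism of the principal bundle $G_{\mathbb R}\to M'$. A lift of a loop to $G_{\mathbb R}$ projects to a lift to $M$. So $\pi_1(M')\to\pi_0(F)$ is $\partial$ followed by the quotient homomorphism. This proves (b), and shows that
$$f_*\pi_1(M)=\partial^{-1}\big(\pi_0(I_{\mathbb R})\big).\tag{4}$$
∎

## 4. Proof of Theorem 2

We first recall the classical objects in the statement. They depend only on the real parabolic $P$.

Choose a real maximal torus $T'\subset P$ containing a maximal split torus of $G$. A root of $T'$ is *real* if $\bar\alpha=\alpha$ and *imaginary* if $\bar\alpha=-\alpha$. Choose a positive system, contained in the roots of $P$, for which $\bar\alpha>0$ whenever $\alpha>0$ is not imaginary. The $\alpha_i$ are the crossed real simple roots of this system.

*The characters.* There is an involution $\beta\mapsto\beta'$ of the non-imaginary simple roots such that $\bar\beta-\beta'$ is a sum of imaginary simple roots [Wa, §1.1.3]. It fixes $\alpha_i$. Hence conjugation preserves the coefficient of $\alpha_i$ in every root, and so fixes the fundamental weight $\omega_i$. Since $G$ is simply connected and $\alpha_i$ is crossed, $\omega_i$ extends uniquely to a character of $P$. By uniqueness $\omega_i(\bar g)=\overline{\omega_i(g)}$, so $\omega_i$ is real on $P_{\mathbb R}$.

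*The loops.* Let $\rho_i:SL_2(\mathbb R)\to G_{\mathbb R}$ be the root homomorphism of $\alpha_i$. Then $t_i$ is the image in $M'$ of the path
$$s\longmapsto\rho_i\begin{pmatrix}\cos s&-\sin s\\ \sin s&\cos s\end{pmatrix},\qquad 0\le s\le\pi .\tag{5}$$
The Bruhat decomposition makes $M'$ a CW complex with one vertex, whose closed $1$-cells are these loops ([DKV]; [Wi, §2]). Therefore the $t_i$ generate $\pi_1(M')$. We do not need the relations among them.

*Proof of the theorem.* The path (5) ends at $m_i=\alpha_i^\vee(-1)\in T'_{\mathbb R}$, so $\partial t_i=[m_i]$. The map $\partial$ is onto because $G_{\mathbb R}$ is connected. Hence $\pi_0(P_{\mathbb R})$ is generated by $\mu$ commuting elements $[m_i]$ of order at most two, and has order at most $2^\mu$.

Since $\omega_j(m_i)=(-1)^{\langle\omega_j,\alpha_i^\vee\rangle}$, the vector $\varphi(m_i)$ is the $i$-th basis vector. Thus $\varphi$ induces an isomorphism
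$$\pi_0(P_{\mathbb R})\xrightarrow{\ \sim\ }(\mathbb Z/2)^\mu,$$
and $\delta=\varphi\circ\partial$ has the required values on the $t_i$. Formula (4) becomes
$$f_*\pi_1(M)=\delta^{-1}\big(\varphi(I_{\mathbb R})\big).$$

The split part $D$ of $T$ is a maximal split torus of $I$. By (F4), the inclusions $D_{\mathbb R}\subset T_{\mathbb R}\subset I_{\mathbb R}$ give
$$\varphi(D_{\mathbb R})=\varphi(T_{\mathbb R})=\varphi(I_{\mathbb R}).$$
Finally, the cocharacters of $D$ are the elements $\xi=\bar\xi$ of the coroot lattice of $T$. The points $\xi(-1)$ represent all components of $D_{\mathbb R}$, and $\omega_i(\xi(-1))=(-1)^{\langle\omega_i,\xi\rangle}$. ∎

**Example.** Let $G_{\mathbb R}=SL_6(\mathbb R)$, and let $o$ be the complete flag of a basis $e_1,\dots,e_6$ with $e_{j+3}=\bar e_j$. Then
$$A=\tfrac12\operatorname{diag}(5,3,1,-1,-3,-5),\qquad A+\bar A=\operatorname{diag}(2,0,-2,2,0,-2).$$
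So $M'$ is the manifold of real flags of dimensions $(2,4)$, which [AMN1, Example 6.1] reaches in five steps. The characters $\omega_1,\omega_2$ are the determinants on the two subspaces. They pair evenly with every real cocharacter $\operatorname{diag}(a,b,c,a,b,c)$. Hence $F$ has four components. Since $\pi_1(M')=(\mathbb Z/2)^2$, the orbit $M$ is simply connected, in agreement with [AMN1, Example 9.2].

## 5. Complements

### 5.1. Admissibility is necessary

Suppose $P$ is real, $I_{\mathbb R}\subset P_{\mathbb R}$, and $P_{\mathbb R}\,o$ is a complex submanifold of $G/Q$. Then $\mathfrak q\cap\bar{\mathfrak q}\subset\mathfrak p$. For $Z\in\mathfrak p_{\mathbb R}$ we can write $iZ=Z'+W$ with $Z'\in\mathfrak p_{\mathbb R}$ and $W\in\mathfrak q$. Hence $2iZ=W-\bar W\in\mathfrak q+\bar{\mathfrak q}$, and $P$ is admissible.

So Theorems 1 and 2 cover all equivariant fibrations of $M$ with complex fibres over real flag manifolds.

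### 5.2. The complex structure of the fibre

**Proposition 3.** *Let $P$ be admissible, and write $J=U\rtimes L$ as in (F1). Then $\Omega=L_{\mathbb R}\,o$ is open in the complex flag manifold $L\,o$. The manifold $F$ is a holomorphic bundle over $\Omega$ with fibre $\mathbb C^d$, and it deformation retracts onto $\Omega$.*

*Proof.* Step 2 applies equally to $L$ and to $U$. Thus $\Omega$ is open in $L\,o$, and $U_{\mathbb R}\,o$ is open in $U o\cong\mathbb C^d$.

Write $P=P_B$ and $a_s=\exp(-s(B+\bar B))\in T_{\mathbb R}$. Conjugation by $a_s$ fixes $L$ and contracts $U$ to the identity as $s\to\infty$. Hence
$$r(x)=\lim_{s\to\infty}a_sx,\qquad r(ul\,o)=l\,o,$$
defines a $J$-homogeneous holomorphic bundle $J\,o\to L\,o$ with fibre $Uo$.

The flow $a_s$ contracts $Uo$ to $o$ and preserves the open neighbourhood $U_{\mathbb R}\,o$ of $o$. Therefore $U_{\mathbb R}\,o=Uo$, and $F=L_{\mathbb R}Uo=r^{-1}(\Omega)$. The same flow gives the retraction. ∎

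In [AMN1, Theorem 4.9(iv)], and consequently in Proposition 6.18 there, such bundles are described as Cartesian products. That assertion is not part of their Theorems 8.1 and 8.3, and it must be weakened to the statement above.

For example, let $SU(3,1)$ act on the pairs $(\ell,\Pi)$, where $\ell\subset\mathbb C^4$ is a null line and $\Pi\supset\ell$ is a hyperplane other than $\ell^\perp$. By Witt's theorem these pairs form one orbit. The projection $(\ell,\Pi)\mapsto\ell\in S^5$ has fibre $\mathbb{CP}^2\setminus\{\text{point}\}$. Here $\Omega=\mathbb{CP}^1$ and $d=1$. The fibre contains a sphere of self-intersection $1$, so it is not homeomorphic to $\mathbb{CP}^1\times\mathbb C$.

### 5.3. The two CR criteria

The orbit $M$ is *fundamental*, or of finite type, if $\mathfrak q+\bar{\mathfrak q}$ generates $\mathfrak g$. It is *weakly nondegenerate* if no subalgebra $\mathfrak a$ satisfies $\mathfrak q\subsetneq\mathfrak a\subset\mathfrak q+\bar{\mathfrak q}$.

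Choose a positive system for $T$ contained in the roots of $Q$. Let $\Delta$ be its set of simple roots, and let $\Phi=\{\alpha\in\Delta:\alpha(A)>0\}$. Write $k_\alpha(\gamma)$ for the coefficient of $\alpha\in\Delta$ in a root $\gamma$. The subalgebras containing $\mathfrak q$ are the $\mathfrak q_\Psi$ with $\Psi\subset\Phi$, whose roots are those satisfying $k_\alpha\ge0$ for all $\alpha\in\Psi$.

**Proposition 4.** *(a) $M$ fails to be fundamental if and only if some $\alpha\in\Phi$ satisfies*
$$k_\alpha(\bar\beta)=0\quad(\beta\in\Delta\setminus\Phi),\qquad k_\alpha(\bar\beta)\ge0\quad(\beta\in\Phi).$$
*Every such $\alpha$ has $\alpha(\bar A)>0$.*

*(b) Suppose $\beta(\bar A)\le0$ for all $\beta\in\Delta\setminus\Phi$. Then the largest subalgebra between $\mathfrak q$ and $\mathfrak q+\bar{\mathfrak q}$ is $\mathfrak q_\Psi$, where*
$$\Psi=\{\alpha\in\Phi:\alpha(\bar A)>0\}=\{\alpha\in\Phi:\bar\alpha>0\}.$$
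*In particular, $M$ is weakly nondegenerate if and only if $\bar\alpha>0$ for all $\alpha\in\Phi$.*

Part (a) is [AMN1, Theorem 5.5], without its restriction on the chamber. The hypothesis of (b) can always be arranged, by making $A-\varepsilon\bar A$ dominant for small $\varepsilon>0$. It also holds for the V-fit chambers of [AMN1], in which every $\beta\in\Delta\setminus\Phi$ is real or has $\bar\beta<0$. Thus (b) contains [AMN1, Theorem 5.9].

*Proof.* (a) $M$ is not fundamental exactly when $\bar{\mathfrak q}\subset\mathfrak q_{\{\alpha\}}$ for some $\alpha\in\Phi$. The algebra $\bar{\mathfrak q}$ is generated by $\mathfrak t$, the root spaces of $\bar\beta$ for $\beta\in\Phi$, and those of $\pm\bar\beta$ for $\beta\in\Delta\setminus\Phi$. Testing the inclusion on these generators gives the stated conditions. When it holds, $-\alpha$ is not a root of $\bar{\mathfrak q}$, so $\alpha(\bar A)>0$.

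(b) Let $\alpha\in\Phi$. If $\bar\alpha(A)>0$, then $\bar\alpha>0$. Conversely, suppose $\bar\alpha>0$ and $\bar\alpha(A)=0$. Then $\bar\alpha$ is a sum of roots in $\Delta\setminus\Phi$, so $\alpha(A)=\bar\alpha(\bar A)\le0$, a contradiction. The two descriptions of $\Psi$ therefore agree.

For $\alpha\in\Psi$, the root $-\alpha$ belongs to neither $\mathfrak q$ nor $\bar{\mathfrak q}$. So every subalgebra between $\mathfrak q$ and $\mathfrak q+\bar{\mathfrak q}$ lies in $\mathfrak q_\Psi$. On the other hand, a negative root of $\mathfrak q_\Psi$ is minus a sum of roots in $\Delta\setminus\Psi$, and so is nonnegative on $\bar A$. Hence $\mathfrak q_\Psi\subset\mathfrak q+\bar{\mathfrak q}$. ∎

### 5.4. The real core

The construction of [AMN1, §6] starts from $\mathfrak q$ and alternates two operations on a parabolic subalgebra $\mathfrak a=\mathfrak p_B$:

- $\mathfrak a^+$ is the largest subalgebra between $\mathfrak a$ and $\mathfrak a+\bar{\mathfrak a}$;
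- $\mathfrak a^-$ is the sum of $\mathfrak a\cap\bar{\mathfrak a}$ and the nilradical of $\mathfrak a$. It equals $\mathfrak p_{B+\varepsilon\bar B}$ for small $\varepsilon>0$.

Both $\mathfrak a^+$ and $\mathfrak a^-$ lie between $\mathfrak a\cap\bar{\mathfrak a}$ and $\mathfrak a+\bar{\mathfrak a}$. Hence every term of the sequence is admissible, and the intersection of a term with its conjugate never decreases.

For completeness, we check that the sequence ends at a real parabolic. Let $\mathfrak b=\mathfrak a^-=\mathfrak p_C$. If $\mathfrak b^+\ne\mathfrak b$, each new root belongs to $\bar{\mathfrak b}$, so the intersection with the conjugate strictly increases. Eventually, therefore, $\mathfrak b^+=\mathfrak b$.

The Levi roots of $\mathfrak b$ vanish on $B$ and $\bar B$, and hence on $\bar C$. Proposition 4(b), applied to $\mathfrak b$, then shows that its crossed simple roots are positive on $\bar C$. Thus $\bar{\mathfrak b}=\mathfrak b$, and both operations fix $\mathfrak b$.

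The real core is therefore given by a real admissible parabolic, and Theorems 1 and 2 apply to it. Theorem 1 and Proposition 3 also apply to each stage of the tower.
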